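\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\title{A Short Derivation of the Hartree Corrections for Fermions with Coulomb Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\scp}[2]{\langle #1 , #2 \rangle}
\newcommand{\ketbra}[2]{| #1 \rangle \langle #2 |}
\newcommand{\norm}[2][]{\| #2 \|_{#1}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\phieff}{\widetilde{\varphi}}

\newcounter{remarks}

\begin{document}

\maketitle

\begin{abstract}
We study $N$ fermions with Coulomb interaction and coupling constant $N^{-2/3}$. Petrat proved that the free dynamics with a phase factor approximates their reduced density matrix with an error $N^{-1/3}$, and that the Hartree dynamics does so with an error $N^{-1/2}$. We give a short, self-contained proof of both theorems. The idea is to control the many-body error by a trace norm which only requires two derivatives of the orbitals. Two derivatives are propagated along the Hartree flow by a single commutator estimate. No Lieb-Thirring inequality, energy conservation or comparison of effective flows is needed. The Hartree theorem comes out stronger: we assume two derivatives instead of four, and the error grows exponentially in time instead of doubly exponentially.
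\end{abstract}

\noindent\textbf{MSC class:} 35Q40, 35Q55, 81Q05, 82C10

\section{Introduction}

A state of $N\geq2$ spinless fermions is a normalized antisymmetric function $\psi\in L^2(\RRR^{3N})$. We let it evolve by the Schr\"odinger equation
\begin{equation}\label{Schr}
i\partial_t\psi^t = H\psi^t, \qquad H = -\sum_{i=1}^N\Delta_i + \lambda\sum_{i<j}v(x_i-x_j),
\end{equation}
where throughout $v(x)=\pm|x|^{-1}$, with either sign, and $\lambda=N^{-2/3}$. With this coupling, both parts of $H$ are of order $N$ for a gas of density one.

For large $N$, one tries to replace $\psi^t$ by the Slater determinant $\bigwedge\varphi_j^t$ of $N$ orthonormal orbitals. The quality of the replacement is measured by the trace norm distance of the reduced one-particle density matrices, which have the kernels
\begin{equation}
\gamma_\psi(x,y) = \int_{\RRR^{3(N-1)}}\psi(x,X)\,\overline{\psi(y,X)}\,dX .
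\end{equation}
For a Slater determinant, $\gamma_{\wedge\varphi_j}=p/N$, where $p$ projects onto the span of the orbitals. There are two natural choices of orbitals. The first uses the free evolution $u_j^t=e^{it\Delta}\varphi_j^0$ and keeps the mean field only as a phase:
\begin{equation}\label{phase}
\phieff_j^t = e^{-i\Phi^t}u_j^t, \qquad \Phi^t = \lambda\int_0^t v*\sum_{k=1}^N|u_k^s|^2\,ds .
\end{equation}
The second is the solution of the fermionic Hartree equations
\begin{equation}\label{Hartree}
i\partial_t\varphi_j^t = \big(-\Delta+\lambda\,v*\rho^t\big)\varphi_j^t, \qquad \rho^t=\sum_{k=1}^N|\varphi_k^t|^2 .
\end{equation}
Petrat \cite{petrat} showed that the errors are at most of order $N^{-1/3}$ and $N^{-1/2}$, respectively, if $\sum_j\norm{\nabla^4\varphi_j^0}^2\leq CN$. The purpose of this article is to simplify the proof, above all that of the second statement.

The argument in \cite{petrat} starts from a many-body estimate quoted from \cite{petratpickl}, which reduces the problem to the bound $\norm[\infty]{v^2*\rho^t}\leq C(t)N^{1/3}$. A higher order Lieb-Thirring inequality gives this bound for the free flow, at the cost of more than three derivatives. Most of the work goes into transferring it to the Hartree flow. This is done by comparing \eqref{Hartree} with \eqref{phase}, first in $L^2$ and then in $H^1$, using energy conservation and further Lieb-Thirring estimates.

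We show that $\norm[\infty]{v^2*\rho^t}$ need not be estimated at all. Let $v_x$ denote multiplication by $v(x-\cdot)$. Three terms contribute to the growth of the number of particles outside the orbitals. In two of them, $v^2*\rho$ can be left inside an integral against $\rho$. The third is controlled by $\sup_x\norm[\tr]{v_xp}$. Both quantities are bounded, with the correct power of $N$, by means of the elementary inequality
\begin{equation*}
\norm[\tr]{fp}\leq\norm[2]{f}\,S, \qquad S=\norm[\HS]{(1-\Delta)p}.
\end{equation*}
The same inequality leads to $\partial_tS\leq C\lambda S^2$ along the Hartree flow. Hence $S$ stays of order $N^{1/2}$ up to times of order $N^{1/6}$, and for later times an error bound $Ce^{Ct}N^{-1/2}$ holds trivially. The proof of the Hartree theorem thus consists of Lemmas~\ref{lem:static}, \ref{lem:hartree} and~\ref{lem:count} below. The last of these is the many-body estimate, which we prove in full.

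We close this section with related work and the sources of our tools. Rigorous results on fermionic mean-field limits go back to Narnhofer and Sewell \cite{narnhofer}. For coupling $1/N$, the Hartree-Fock equations were derived in \cite{bardos} for bounded potentials and in \cite{froehlich} for the Coulomb potential. For coupling $N^{-2/3}$, Bach et al.\ \cite{bach} obtained the rate $N^{-1/6}$ from a kinetic energy bound alone, using the Fefferman-de la Llave decomposition. Petrat and Pickl \cite[Theorem~2.1(c)]{petratpickl} obtained the rate $N^{-1/2}$ conditionally. They assume that at all times the Hartree solution has bounded density or obeys a Sobolev bound, whose order is given as $3/2+\varepsilon$ in the arXiv version and quoted as $3+\varepsilon$ in \cite{bach}. The only earlier unconditional proof of this rate that we know of is the one in \cite{petrat}. Other scaling regimes are treated in \cite{elgart,bps,porta,chong} (semiclassical) and in \cite{hoang} (dense and strongly interacting).

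We use Pickl's counting method \cite{pickl} in its fermionic form \cite{petratpickl}. The splitting into three terms appears in \cite{bps,petratpickl,bach}, and the operator bounds \eqref{dGamma} are a version of \cite[Lemma~3.1]{bps}. Schatten norm estimates involving translates of a singular potential also play a role in \cite{chong}. Inequality \eqref{key} rests on the Hilbert-Schmidt case of the Kato-Seiler-Simon inequality \cite[Chapter~4]{simon}, and its use for bounding densities is standard, see \cite[Lemma~1]{lewinsabin}. Direct propagation of moments or Sobolev norms for Hartree equations is carried out in other regimes in \cite{lafleche,hoang}. Finally, treating the derivatives of $\Phi^t$ as a source term is the strategy of \cite{petrat}. Our contribution is the form of the many-body estimate in Lemma~\ref{lem:count}, and the observation that with it the whole argument closes in $H^2$.

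\section{Main Results}

We write $L=1-\Delta$. In both theorems, $\psi^t=e^{-itH}\psi^0$ solves \eqref{Schr}, where $\psi^0\in L^2(\RRR^{3N})$ is any normalized antisymmetric function, and $\varphi_1^0,\ldots,\varphi_N^0\in L^2(\RRR^3)$ are orthonormal. We begin with the free dynamics with phase factor.

\begin{theorem}\label{thm:free}
Assume that $\sum_{j=1}^N\norm{L^2\varphi_j^0}^2\leq K^2N$ for some $K\geq1$, and define $\phieff_j^t$ by \eqref{phase}. There is a constant $C$, depending only on $K$, such that for all $t\geq0$,
\begin{equation}\label{result1}
\norm[\tr]{\gamma_{\psi^t}-\gamma_{\wedge\phieff_j^t}} \leq Ce^{Ct}\Big(\norm[\tr]{\gamma_{\psi^0}-\gamma_{\wedge\varphi_j^0}}^{1/2}+N^{-1/3}\Big).
\end{equation}
\end{theorem}

\noindent\textbf{Remark.}
\begin{enumerate}
\item\label{rem:hyp} This is \cite[Theorem~2.1]{petrat}. The hypothesis there is $\sum_j\norm{\nabla^4\varphi_j^0}^2\leq\widetilde CN$. It implies ours with $K^2=8(1+\widetilde C)$, because $(1+|\xi|^2)^4\leq8(1+|\xi|^8)$.
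\setcounter{remarks}{\value{enumi}}
\end{enumerate}

We turn to the Hartree equations \eqref{Hartree}. For initial orbitals in $H^1(\RRR^3)$ they have a unique global solution which is continuous with values in $H^1$, and orthonormality is preserved, see \cite{chadam}.

\begin{theorem}\label{thm:hartree}
Assume that $\sum_{j=1}^N\norm{L\varphi_j^0}^2\leq K^2N$ for some $K\geq1$, and let $\varphi_j^t$ solve \eqref{Hartree}. There is a universal constant $C$ such that for all $t\geq0$,
\begin{equation}\label{result2}
\norm[\tr]{\gamma_{\psi^t}-\gamma_{\wedge\varphi_j^t}} \leq 3e^{CKt}\Big(\norm[\tr]{\gamma_{\psi^0}-\gamma_{\wedge\varphi_j^0}}^{1/2}+N^{-1/2}\Big).
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\setcounter{enumi}{\value{remarks}}
\item By Remark~\ref{rem:hyp} and $L\geq1$, this contains \cite[Theorem~2.2]{petrat}, which assumes four derivatives and has the prefactor $Ce^{e^{Ct}}$. The possibility of improving the double exponential was raised in \cite[Remark~8]{petrat}.

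\item Under our hypothesis, the bound $\norm[\infty]{v^2*\rho^t}\leq CN^{1/3}$ can fail already at $t=0$. Take smooth bumps with disjoint supports, $N-1$ of them of width one and the last of width $N^{-1/4}$. Then $K$ is of order one, while $\norm[\infty]{v^2*\rho^0}$ is at least of order $N^{1/2}$.

\item The remarks in \cite{petrat} mention some variants without proof: external fields, the exchange term, and $3+\varepsilon$ derivatives in Theorem~\ref{thm:free}. We do not treat these here.
\end{enumerate}

\section{Proofs}

Apart from the solution theory just recalled, we use that $H$ is self-adjoint on $H^2(\RRR^{3N})$, and the inequalities of H\"older, Young, Sobolev and Hardy-Littlewood-Sobolev \cite{liebloss}. The last two are needed in the forms
\begin{equation}\label{Sobolev}
\norm[\infty]{f}\leq C\norm{Lf}, \qquad \norm[r]{f}\leq C\norm[H^1]{f}\ \ (2\leq r\leq 6), \qquad \norm[6]{|\cdot|^{-2}*f}\leq C\norm[2]{f}.
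\end{equation}

\noindent\textbf{Notation.} Constants $C$ may change from one occurrence to the next and never depend on $N$ or $t$. Scalar products are antilinear in the first argument. A norm without subscript is the $L^2$ norm or the operator norm, and $\norm[\HS]{\cdot}$ is the Hilbert-Schmidt norm. To orthonormal $\varphi_1,\ldots,\varphi_N\in H^2(\RRR^3)$ we associate
\begin{equation}
p=\sum_{j=1}^N\ketbra{\varphi_j}{\varphi_j}, \qquad q=1-p, \qquad \rho=\sum_{j=1}^N|\varphi_j|^2, \qquad V=\lambda\,v*\rho,
\end{equation}
and the three numbers
\begin{equation}
S=\norm[\HS]{Lp}, \qquad \Lambda=\sup_x\norm[\tr]{v_xp}, \qquad D=\Big(\int\rho(x)\,\norm[\HS]{v_xp}^2\,dx\Big)^{1/2}.
\end{equation}
Thus $S^2=\sum_j\norm{L\varphi_j}^2\geq N$ and $D^2=\int\rho\,(v^2*\rho)$. We often omit the time variable.

\subsection{Propagation Estimates}

The operator $L^{-1}$ is convolution with $e^{-|x|}/(4\pi|x|)$, a function of $L^2$ norm $(8\pi)^{-1/2}\leq1$. For $f\in L^2(\RRR^3)$, the kernel of $fL^{-1}$ therefore has $L^2$ norm at most $\norm[2]{f}$. It follows that every finite rank operator $M$ with range in $H^2$ satisfies
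\begin{equation}\label{key}
\norm[\tr]{fM}\leq\norm[\HS]{fL^{-1}}\norm[\HS]{LM}\leq\norm[2]{f}\norm[\HS]{LM}.
\end{equation}
This reduces everything we need to know about the orbitals to a bound on $S$.

\begin{lemma}\label{lem:static}
For orthonormal $\varphi_1,\ldots,\varphi_N\in H^2(\RRR^3)$,
\begin{equation}\label{static}
\norm[2]{\rho}\leq S, \qquad \norm[2]{\Delta V}+\norm[6]{\nabla V}\leq C\lambda S, \qquad \max\{\Lambda,D\}\leq5N^{1/6}S .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{key}, $\norm[2]{\rho}^2=\tr(\rho p)\leq\norm[2]{\rho}S$, which is the first bound. The second follows from $|\Delta V|=4\pi\lambda\rho$, $|\nabla V|\leq\lambda|\cdot|^{-2}*\rho$ and \eqref{Sobolev}. For the third, split $v$ at the radius $\ell=N^{1/3}$. The inner part has squared $L^2$ norm $4\pi\ell$, and the outer part is bounded by $1/\ell$. So \eqref{key} and Young's inequality give, respectively,
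\begin{equation*}
\Lambda\leq\sqrt{4\pi\ell}\,S+N/\ell, \qquad D^2\leq4\pi\ell\norm[2]{\rho}^2+(N/\ell)^2 .
\end{equation*}
It remains to note that $N/\ell\leq N^{1/6}S$ and $\sqrt{4\pi}+1\leq5$.
\end{proof}

The free flow conserves $S$. The next lemma, which is used only for Theorem~\ref{thm:free}, measures how far the orbitals \eqref{phase} are from solving the Hartree equations.

\begin{lemma}\label{lem:free}
Under the assumption of Theorem~\ref{thm:free}, the $\phieff_j^t$ are orthonormal, continuous in $t$ with values in $H^2$, and $C^1$ with values in $L^2$. If $V$ is their mean field, then $r_j=i\partial_t\phieff_j-(-\Delta+V)\phieff_j$ satisfies
\begin{equation}
\sum_{j=1}^N\norm{r_j^t}^2\leq C(t^2+t^4)N^{1/3},
\end{equation}
with $C$ depending only on $K$.
\end{lemma}

\begin{proof}
The common phase affects neither orthonormality nor $\rho$ and $V$. In particular $\partial_t\Phi=V$, and the product rule gives
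\begin{equation}\label{residual}
r_j=\Delta\phieff_j-e^{-i\Phi}\Delta u_j=-e^{-i\Phi}\big(2i\nabla\Phi\cdot\nabla u_j+i(\Delta\Phi)u_j+|\nabla\Phi|^2u_j\big).
\end{equation}
With $\tau=\sum_j|\nabla u_j|^2$, H\"older's inequality yields
\begin{equation}\label{residual2}
\sum_{j=1}^N\norm{r_j}^2\leq12\norm[6]{\nabla\Phi}^2\norm[3/2]{\tau}+3\big(\norm[3]{\Delta\Phi}^2+\norm[6]{\nabla\Phi}^4\big)\norm[3]{\rho}.
\end{equation}

Let $p$ belong to the free orbitals $u_j$, so that $S\leq\norm[\HS]{L^2p}\leq KN^{1/2}$ at all times. Put $M=\sum_{j,k}\ketbra{\partial_ku_j}{\partial_ku_j}$. In Fourier space, the kernel of $LM$ is that of $p$ multiplied by $(1+|\xi|^2)\,\xi\cdot\eta$. This factor is at most $(1+|\xi|^2)^2+(1+|\eta|^2)^2$ in modulus. As $\norm[2]{\tau}^2=\tr(\tau M)$, we obtain from \eqref{key} that
\begin{equation*}
\norm[2]{\tau}\leq\norm[\HS]{LM}\leq2\norm[\HS]{L^2p}\leq CN^{1/2}.
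\end{equation*}
Using also $\norm[1]{\tau}\leq S^2$, $\norm[2]{\rho}\leq S$ and $|\nabla\rho|^2\leq4\rho\tau$, we get
\begin{equation*}
\norm[3/2]{\tau}\leq\norm[1]{\tau}^{1/3}\norm[2]{\tau}^{2/3}\leq CN^{2/3}, \qquad \norm[3]{\rho}\leq C\norm[H^1]{\rho}\leq CN^{1/2}.
\end{equation*}
By the last bound and \eqref{static}, integration in time gives $\norm[3]{\Delta\Phi}+\norm[6]{\nabla\Phi}\leq CtN^{-1/6}$. Hence \eqref{residual2} is at most $C(t^2N^{1/3}+t^2N^{1/6}+t^4N^{-1/6})$, as required. The regularity claims follow from \eqref{residual}, since $u_j$, $V$, $\nabla\Phi$ and $\Delta\Phi$ are continuous in $t$ with values in $H^4$, $L^\infty$, $L^6$ and $L^3$, respectively.
\end{proof}

Along the Hartree flow, $S$ keeps its order of magnitude for a long time.

\begin{lemma}\label{lem:hartree}
There is a universal constant $C_0$ such that, under the assumption of Theorem~\ref{thm:hartree},
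\begin{equation}
S(t)\leq2KN^{1/2} \qquad\text{for}\quad 0\leq t\leq T:=\frac{N^{1/6}}{2C_0K}.
\end{equation}
On $[0,T]$, the orbitals are continuous with values in $H^2$ and $C^1$ with values in $L^2$.
\end{lemma}

\begin{proof}
For a bounded function $W$ and $\varphi\in H^2$, H\"older's inequality and \eqref{Sobolev} give
\begin{equation}\label{commutator}
\big\|[L,W]\varphi\big\|\leq\norm[2]{\Delta W}\norm[\infty]{\varphi}+2\norm[6]{\nabla W}\norm[3]{\nabla\varphi}\leq C\big(\norm[2]{\Delta W}+\norm[6]{\nabla W}\big)\norm{L\varphi}.
\end{equation}
This first settles the regularity. For $W=v*(\overline fg)$, the norms $\norm[\infty]{W}$, $\norm[6]{\nabla W}$ and $\norm[2]{\Delta W}$ are at most $C\norm[L^1\cap L^2]{\overline fg}\leq C\norm{Lf}\norm{Lg}$. So the cubic term in \eqref{Hartree} is Lipschitz on bounded subsets of $(H^2)^N$. By Picard iteration and uniqueness, the solution has the stated regularity for as long as $S$ stays bounded, and $e^{-it\Delta}\varphi_j^t$ is then $C^1$ with values in $H^2$.

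Now we differentiate $S^2=\sum_j\norm{Le^{-it\Delta}\varphi_j^t}^2$. Since $V$ is real, \eqref{commutator} and \eqref{static} give
\begin{equation*}
\partial_tS^2=2\sum_{j=1}^N\Im\scp{L\varphi_j}{L(V\varphi_j)}=2\sum_{j=1}^N\Im\scp{L\varphi_j}{[L,V]\varphi_j}\leq2C_0\lambda S^3
\end{equation*}
with a universal $C_0$. In other words, $\partial_tS^{-1}\geq-C_0N^{-2/3}$. Since $S(0)^{-1}\geq K^{-1}N^{-1/2}$, the function $S^{-1}$ cannot drop below $(2K)^{-1}N^{-1/2}$ before time $T$.
\end{proof}

\subsection{Proof of Main Theorems}

We use the fermionic creation and annihilation operators, which obey
\begin{equation*}
\{a(f),a^*(g)\}=\scp{f}{g}, \qquad \{a(f),a(g)\}=0, \qquad \norm{a(f)}=\norm{f}.
\end{equation*}
For an $N$-particle function $\psi$ and almost every $x$, let $a_x\psi=\sqrt N\,\psi(x,\cdot)$, so that $a(f)\psi=\int\overline{f(x)}\,a_x\psi\,dx$. If $A$ is a one-particle operator, $A_i$ is its action on the variable $x_i$, and $\dG(A)=\sum_iA_i$ on states with any number of particles.

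As in \cite{pickl,petratpickl}, we follow the expected number of particles outside the orbitals,
\begin{equation}
n=\scp{\psi}{\dG(q)\psi}=N\,\tr(q\gamma_\psi)\in[0,N].
\end{equation}
It is comparable to the trace norm distance in the sense that
\begin{equation}\label{n_gamma}
n/N\leq\norm[\tr]{\gamma_\psi-p/N}\leq3\sqrt{n/N}.
\end{equation}
Up to constants this is \cite[Lemma~3.2]{petratpickl}. To prove it, write $\gamma=\gamma_\psi$. The lower bound holds since $n/N=\tr\,q(\gamma-p/N)$. For the upper bound, decompose $\gamma-p/N=(p\gamma p-p/N)+q\gamma+p\gamma q$. We have $\gamma\leq1/N$, because $N\scp{f}{\gamma f}=\norm{a(f)\psi}^2\leq\norm{f}^2$. So the first summand is nonpositive and has trace norm $n/N$. Each of the other two has trace norm at most $\norm[\HS]{q\gamma^{1/2}}\norm[\HS]{\gamma^{1/2}}=\sqrt{n/N}$.

\begin{lemma}\label{lem:count}
Let $\psi^t$ solve \eqref{Schr} with normalized antisymmetric $\psi^0\in H^2(\RRR^{3N})$. Let $\varphi_1^t,\ldots,\varphi_N^t$ be any orthonormal family which is continuous in $t$ with values in $H^2$ and $C^1$ with values in $L^2$, and set $r_j=i\partial_t\varphi_j-(-\Delta+V)\varphi_j$. Then
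\begin{equation}\label{count}
\partial_tn\leq\lambda(2\Lambda+4D)(n+1)+2\Big(n\sum_{j=1}^N\norm{r_j}^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Operator bounds.} Every bounded operator $A$ with $A=qAp$ satisfies
\begin{equation}\label{dGamma}
\begin{gathered}
\norm{\dG(A)}\leq\norm[\tr]{A}, \qquad \norm{\dG(A)^*\psi}\leq\norm[\HS]{A}\sqrt n,\\
\norm{\dG(A)\psi}\leq\norm[\HS]{A}\sqrt{n+1}.
\end{gathered}
\end{equation}
Indeed, the singular value decomposition of $A$ gives
\begin{equation}\label{svd}
\dG(A)=\sum_ks_k\,a^*(f_k)a(e_k),
\end{equation}
with finitely many orthonormal $f_k\in\operatorname{Ran}q$ and orthonormal $e_k\in\operatorname{Ran}p$. The first bound is then immediate. The second follows from Cauchy-Schwarz and $\sum_k\norm{a(f_k)\psi}^2\leq n$. The third follows from the second, because
\begin{equation*}
[\dG(A)^*,\dG(A)]=\dG(A^*A-AA^*)\leq\sum_ks_k^2\,a^*(e_k)a(e_k)\leq\norm[\HS]{A}^2.
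\end{equation*}

\medskip\noindent\textbf{Step 2: The derivative of $n$.} Let $R=\sum_j\ketbra{r_j}{\varphi_j}$ and $G=\sum_j\ketbra{i\partial_t\varphi_j}{\varphi_j}=(-\Delta+V)p+R$. Then $\partial_tq=i(G-G^*)$. Since $p(\partial_tq)p=0$, this equals $i(qG-G^*q)$. Furthermore, $p_i\psi$ and $q_i\psi$ lie in $H^2(\RRR^{3N})$, and $\scp{q_i\psi}{Hq_i\psi}$ is real. Therefore
\begin{equation*}
\partial_tn=2\Im\sum_{i=1}^N\scp{q_i\psi}{(H-G_i)p_i\psi}.
\end{equation*}
The terms of $H$ which do not involve $x_i$ drop out, since $q_ip_i=0$, and $-\Delta_i$ cancels against $G_i$. To write down what is left, put $B_x=\dG(qv_xp)$. Then $\dG(qVp)=\lambda\int\rho(x)B_x\,dx$. Also, by antisymmetry and with $x$ standing for $x_j$,
\begin{equation*}
\sum_{i\neq j}\scp{\psi}{q_i\,v(x_i-x_j)\,p_i\psi}=\int\scp{a_x\psi}{B_xa_x\psi}\,dx .
\end{equation*}
We arrive at
\begin{equation}\label{dn}
\partial_tn=2\lambda\Im J-2\Im\scp{\psi}{\dG(qR)\psi},
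\end{equation}
where
\begin{equation*}
J=\int\Big(\scp{a_x\psi}{B_xa_x\psi}-\rho(x)\scp{\psi}{B_x\psi}\Big)dx .
\end{equation*}
By the second bound in \eqref{dGamma}, the last term of \eqref{dn} is at most $2\norm[\HS]{R}\sqrt n$ in modulus. This is the last term of \eqref{count}.

\medskip\noindent\textbf{Step 3: The estimate of $\Im J$.} Decompose $a_x\psi=b_x\psi+c_x\psi$, where
\begin{equation*}
b_x\psi=\sqrt N\,(q_1\psi)(x,\cdot), \qquad c_x\psi=\sqrt N\,(p_1\psi)(x,\cdot).
\end{equation*}
Here $c_x=\sum_j\varphi_j(x)a(\varphi_j)$ is a bounded operator, with $c_x^*c_x+c_xc_x^*=\rho(x)$ and $\norm{c_x}^2=\rho(x)$. Consequently,
\begin{equation}\label{holes}
\int\norm{b_x\psi}^2dx=n, \qquad \int\norm{c_x^*\psi}^2dx=N-\int\norm{c_x\psi}^2dx=n .
\end{equation}
Moreover, $c_x$ commutes with $B_x$, since it anticommutes with each $a^*(f_k)$ and each $a(e_k)$ in \eqref{svd}.

Expanding $\scp{a_x\psi}{B_xa_x\psi}$ produces four terms. One of them integrates to
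\begin{equation*}
\int\scp{c_x\psi}{B_xb_x\psi}\,dx=N(N-1)\scp{\psi}{p_1q_2\,v(x_1-x_2)\,q_1p_2\psi}.
\end{equation*}
This number is real, as one sees by exchanging $x_1$ and $x_2$. Another one combines with the mean field:
\begin{equation*}
\scp{c_x\psi}{B_xc_x\psi}-\rho(x)\scp{\psi}{B_x\psi}=\scp{\psi}{(c_x^*c_x-\rho(x))B_x\psi}=-\scp{c_x^*\psi}{c_x^*B_x\psi}.
\end{equation*}
Hence
\begin{equation}\label{three}
\Im J=\Im\int\Big(\scp{b_x\psi}{B_xb_x\psi}+\scp{b_x\psi}{c_xB_x\psi}-\scp{c_x^*\psi}{c_x^*B_x\psi}\Big)dx .
\end{equation}
By \eqref{dGamma}, we have $\norm{B_x}\leq\Lambda$ and $\int\rho(x)\norm{B_x\psi}^2dx\leq D^2(n+1)$. In view of \eqref{holes}, the first term in \eqref{three} contributes at most $\Lambda n$. By Cauchy-Schwarz, each of the other two contributes at most $\sqrt n\,D\sqrt{n+1}$. So $\Im J\leq(\Lambda+2D)(n+1)$, which proves \eqref{count}.
\end{proof}

For fixed $N$ and $t$, both sides of \eqref{result1} and \eqref{result2} are continuous in $\psi^0\in L^2(\RRR^{3N})$. In the two remaining proofs we may therefore assume that $\psi^0\in H^2(\RRR^{3N})$. We also note that, by Lemma~\ref{lem:static},
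\begin{equation}\label{rate}
\lambda(2\Lambda+4D)\leq30N^{-1/2}S.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
We apply Lemma~\ref{lem:count} to the orbitals $\phieff_j^t$. The unitary $e^{-i\Phi^t}$ commutes with $v_x$, so these orbitals have the same $\Lambda$ and $D$ as the free orbitals $u_j^t$. For the latter, $S\leq KN^{1/2}$. Thus \eqref{rate} and Lemma~\ref{lem:free} give
\begin{equation*}
\partial_tn\leq(30K+1)(n+1)+C(t^2+t^4)N^{1/3}.
\end{equation*}
By Gronwall's lemma, $n(t)\leq Ce^{Ct}\big(n(0)+N^{1/3}\big)$. Together with \eqref{n_gamma}, this is \eqref{result1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hartree}]
For the Hartree orbitals, $r_j=0$. On $[0,T]$, Lemma~\ref{lem:count}, \eqref{rate} and Lemma~\ref{lem:hartree} give $\partial_tn\leq60K(n+1)$, and so
\begin{equation*}
n(t)\leq e^{60Kt}\big(n(0)+1\big).
\end{equation*}
For $t>T$, the definition of $T$ gives
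\begin{equation*}
n(t)\leq N=(2C_0KT)^6\leq e^{12C_0Kt}.
\end{equation*}
Hence $n(t)\leq e^{2CKt}\big(n(0)+1\big)$ for all $t\geq0$, with $C=\max\{30,6C_0\}$. Now \eqref{n_gamma} yields \eqref{result2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bach}
V.~Bach, S.~Breteaux, S.~Petrat, P.~Pickl, and T.~Tzaneteas.
Kinetic energy estimates for the accuracy of the time-dependent Hartree-Fock approximation with Coulomb interaction.
\emph{J. Math. Pures Appl.}, 105:1--30, 2016.

\bibitem{bardos}
C.~Bardos, F.~Golse, A.~D. Gottlieb, and N.~J. Mauser.
Mean field dynamics of fermions and the time-dependent Hartree-Fock equation.
\emph{J. Math. Pures Appl.}, 82:665--683, 2003.

\bibitem{bps}
N.~Benedikter, M.~Porta, and B.~Schlein.
Mean-field evolution of fermionic systems.
\emph{Commun. Math. Phys.}, 331:1087--1131, 2014.

\bibitem{chadam}
J.~M. Chadam and R.~T. Glassey.
Global existence of solutions to the Cauchy problem for time-dependent Hartree equations.
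\emph{J. Math. Phys.}, 16:1122--1130, 1975.

\bibitem{chong}
J.~J. Chong, L.~Lafleche, and C.~Saffirio.
From many-body quantum dynamics to the Hartree-Fock and Vlasov equations with singular potentials.
arXiv:2103.10946.

\bibitem{elgart}
A.~Elgart, L.~Erd\H{o}s, B.~Schlein, and H.-T. Yau.
Nonlinear Hartree equation as the mean field limit of weakly coupled fermions.
\emph{J. Math. Pures Appl.}, 83:1241--1273, 2004.

\bibitem{froehlich}
J.~Fr\"ohlich and A.~Knowles.
A microscopic derivation of the time-dependent Hartree-Fock equation with Coulomb two-body interaction.
\emph{J. Stat. Phys.}, 145:23--50, 2011.

\bibitem{hoang}
D.~V. Hoang, D.~Mitrouskas, and P.~Pickl.
Derivation of the time-dependent Hartree equations for strongly interacting dense fermionic systems.
arXiv:2507.12390.

\bibitem{lafleche}
L.~Lafleche.
Propagation of moments and semiclassical limit from Hartree to Vlasov equation.
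\emph{J. Stat. Phys.}, 177:20--60, 2019.

\bibitem{lewinsabin}
M.~Lewin and J.~Sabin.
The Hartree equation for infinitely many particles. I. Well-posedness theory.
\emph{Commun. Math. Phys.}, 334:117--170, 2015.

\bibitem{liebloss}
E.~H. Lieb and M.~Loss.
\emph{Analysis}. American Mathematical Society, second edition, 2001.

\bibitem{narnhofer}
H.~Narnhofer and G.~L. Sewell.
Vlasov hydrodynamics of a quantum mechanical model.
\emph{Commun. Math. Phys.}, 79:9--24, 1981.

\bibitem{petrat}
S.~Petrat.
Hartree corrections in a mean-field limit for fermions with Coulomb interaction.
\emph{J. Phys. A}, 50:244004, 2017. arXiv:1609.04754.

\bibitem{petratpickl}
S.~Petrat and P.~Pickl.
A new method and a new scaling for deriving fermionic mean-field dynamics.
\emph{Math. Phys. Anal. Geom.}, 19:3, 2016. arXiv:1409.0480.

\bibitem{pickl}
P.~Pickl.
A simple derivation of mean field limits for quantum systems.
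\emph{Lett. Math. Phys.}, 97:151--164, 2011.

\bibitem{porta}
M.~Porta, S.~Rademacher, C.~Saffirio, and B.~Schlein.
Mean field evolution of fermions with Coulomb interaction.
\emph{J. Stat. Phys.}, 166:1345--1364, 2017.

\bibitem{simon}
B.~Simon.
\emph{Trace Ideals and Their Applications}. American Mathematical Society, second edition, 2005.

\end{thebibliography}

\end{document}
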